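\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbf z}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title[The two Milnor fibrations of $f\bar g$]{On the equivalence of the two Milnor fibrations of $f(\mathbf z)\bar g(\mathbf z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mixed function, Milnor vector field, pseudo-isotopy}
\subjclass[2020]{32S55, 14J17, 57R52}

\begin{abstract}
Let $f,g$ be holomorphic germs in $n\ge2$ variables without a common factor. We prove that the tubular and the spherical Milnor fibrations of $f\bar g$ are equivalent whenever both exist. Nothing is assumed about Newton boundaries, multiplicities or singular loci. This proves the Equivalence Conjecture of Ara\'ujo dos Santos, Ribeiro and Tib\u ar for such functions with an isolated critical value. We also construct a pair which has both fibrations but no Milnor vector field.
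\end{abstract}
\maketitle

\section{Milnor fibrations of an arbitrary pair}

\subsection{Introduction}
A holomorphic germ fibers a small tube and the complement of its link in a small sphere, and the two bundles are isomorphic (\cite{Mi,HL}). For a mixed function $H=f\bar g$, where $f,g:(\C^n,0)\to(\C,0)$ are non-zero holomorphic germs, either fibration may fail to exist. When both exist, it is not clear that they agree.

Pichon and Seade proved that they agree for $n=2$ (\cite{PS}). In higher dimension, Oka proved existence and equivalence for locally tame non-degenerate complete intersection pairs under the tame Newton multiplicity condition, with a variant for disjoint pairs (\cite{O2}, extending \cite{O1}). Other existence results are in \cite{FM,PT}, and the relation with $f/g$ is studied in \cite{BPS}. Ara\'ujo dos Santos, Ribeiro and Tib\u ar conjectured that for real analytic germs the existence of both fibrations already implies their equivalence (Conjecture 4.4, \cite{ART}).

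The known method is to inflate the tube along a \emph{Milnor vector field}. This is a vector field $\xi$ on $B_r\setminus H^{-1}(0)$, where $B_r=\{\|\z\|\le r\}$, such that
\[
\xi(\arg H)=0,\qquad \xi|H|>0,\qquad \xi\|\z\|>0 .
\]
Sufficient conditions for its existence are given in \cite{AR,ART}. The general equivalence statements in \cite{CSS,CM} also go through such a field. We will see that it need not exist, so this method cannot treat all $f\bar g$, and we do not use those statements. We compare the two monodromies instead.

\subsection{The two fibrations and the results}
Put $h=fg$, $u=f/g$, $V=h^{-1}(0)$, $\rho=\|\z\|^2$ and $S_r=\partial B_r$. Then $|H|=|h|$ and $\theta:=\arg H=\arg u$.

We say that $H$ has a \emph{tubular Milnor fibration} if for every small $r$ there is $\delta>0$ such that $H$ is a smooth locally trivial fibration on $B_r\cap\{0<|H|\le\delta\}$. By Ehresmann's theorem this amounts to:
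\begin{enumerate}
\item[(M1)] Near the origin $H$ has no critical point outside $V$, and for small $r$ the fibers $H^{-1}(\eta)$, $0<|\eta|\le\delta(r)$, are transverse to $S_r$.
\end{enumerate}
The image of the non-transversal points under $(\|\z\|,|H|)$ is subanalytic in the plane. Hence $\delta$ can be chosen uniformly on each compact interval of small radii.

We say that $H$ has a \emph{spherical Milnor fibration} if $\varphi=H/|H|:S_r\setminus V\to S^1$ is a smooth locally trivial fibration for every small $r$. Under (M1) this amounts to:
\begin{enumerate}
\item[(M2)] For small $r$, $\varphi$ has no critical point on $S_r\setminus V$.
\end{enumerate}

Throughout, $r$ is sufficiently small and $\delta$ is sufficiently small with respect to $r$. Put
\[
T=B_r\cap\{|h|=\delta\},\qquad E=S_r\cap\{|h|\ge\delta\},
\]
so that $\partial T=\partial E$. Under (M1) and (M2), $\theta$ fibers both $T$ and $E$, and $\Int E$ is isomorphic to $S_r\setminus V$ over the circle.

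\begin{Theorem}\label{main}
Let $n\ge2$. If $n=3$, assume that $f$ and $g$ have no common factor. If $H=f\bar g$ has a tubular and a spherical Milnor fibration, then they are equivalent: there is a diffeomorphism
\[
\psi:\{\|\z\|<r,\ |H(\z)|=\delta\}\longrightarrow S_r\setminus V
\quad\text{with}\quad \varphi\circ\psi=H/\delta .
\]
\end{Theorem}

\begin{Theorem}\label{nofield}
For some $n$ there are polynomials $f,g$ without a common factor such that $f\bar g$ has both Milnor fibrations, but has no Milnor vector field on any ball.
\end{Theorem}

Theorem \ref{main} compares the spherical fibration with the tube in the open ball. For the compact bundles $T$ and $E$ we prove in general only that the monodromies are pseudo-isotopic (Lemma \ref{pseudo}). We do not know whether they are always isotopic. The case of a common factor in three variables is also left open.

\section{Special values of the pencil}

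\subsection{Adapted resolutions}
A proper modification $\pi$ of a small ball is an \emph{adapted resolution} if it has smooth source, it is biholomorphic outside $V$, $\pi^{-1}(V)$ has simple normal crossings, and the pull-back of the maximal ideal is invertible. Normal crossing divisors carry their usual stratification. At $q\in\pi^{-1}(0)$ take coordinates with $\pi^{-1}(V)=\{x_1\cdots x_j=0\}$. Up to non-vanishing factors,
\[
h=x^m,\quad \|\z\|=|x^p|,\quad u=x^k,\qquad m_i>0,\ p_i\ge0,\ p\ne0,\ k_i\in\mathbb Z .
\]
Call $q$ \emph{special} if $k=0$ and $q$ is a critical point of $u$ on its stratum. Let $\Lambda\subset\C^*$ be the set of values of $u$ at special points. We can choose $\pi$ so that $u$ becomes a morphism to $\mathbb P^1$. Then $\Lambda$ is finite, because the strata of $\pi^{-1}(0)$ have compact closures.

The next computation extends that of Lemma 3, \cite{O1}.

\begin{Lemma}\label{generic}
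Let $f,g$ be arbitrary and let $\Lambda'\supset\Lambda$ be open in $\C^*$. For small $r$, conditions \textup{(M1)} and \textup{(M2)} hold on $B_r\setminus(V\cup u^{-1}(\Lambda'))$, and there is a Milnor vector field $\xi$ on this set. If $u$ is a morphism on the resolution, we can also require $\xi u=0$ over a given compact subset of $\C^*$.
\end{Lemma}

\begin{proof}
The conditions on $\xi$ are convex and $\pi^{-1}(0)$ is compact, so it suffices to work near a non-special point $q$. Choose the coordinates so that $u=x^k$ if $k\neq0$, and $u=u(q)+x_n$ with $n>j$ if $k=0$. Then $d\theta\ne0$, and the real fields $\xi_i=|x_i|\,\partial/\partial|x_i|$, $i\le j$, satisfy
\[
\xi_i\theta=0,\qquad \xi_i\log\|\z\|\to p_i,\qquad \xi_i\log|h|\to m_i\qquad(x\to q).
\]
Say $p_1>0$. Then $\xi_1$ is a Milnor vector field near $q$, so $(\theta,|h|)$ and $(\theta,\|\z\|)$ are submersions. If some $p_i=0$, then $\xi_1$ and $\xi_i$ show that $(\theta,|h|,\|\z\|)$ is a submersion. If all $p_i>0$, then $|h|$ has a positive lower bound on $S_r$ in this chart, and the transversality in (M1) is vacuous. Finally, $\xi_1u=0$ if $k=0$, while $u(q)\in\{0,\infty\}$ if $k\ne0$ and $u$ is a morphism.
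\end{proof}

\subsection{The multiplicity condition}
Lemma \ref{generic} shows in passing that Oka's multiplicity condition needs no tameness. We write $d(P;f)$ for the minimal degree of $f$ with respect to a weight vector $P$.

\begin{Corollary}
Suppose that, on some adapted resolution, $f$ and $g$ have different multiplicities along every component of $\pi^{-1}(0)$. Then both Milnor fibrations exist, and $T$ and $E$ are isomorphic over the circle. This applies to every non-degenerate complete intersection pair with $d(P;f)\ne d(P;g)$ for all strictly positive $P$.
\end{Corollary}

\begin{proof}
Here $\Lambda=\emptyset$, and the flow of $\xi$ carries $T$ to $E$. For the last assertion, take a regular subdivision of the dual Newton diagram of $fg\cdot(z_1+\dots+z_n)$ which does not subdivide the cones of the coordinate subspaces not contained in $V$. Its toric modification is an adapted resolution (\cite{O0}). The components of $\pi^{-1}(0)$ correspond to strictly positive vectors $P$, with multiplicities $d(P;f)$ and $d(P;g)$.
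\end{proof}

\section{Equivalence problem for $n\neq3$}

In this section and the next we assume (M1) and (M2), and we fix an adapted resolution on which $u$ is a morphism. Let $F$ be a fiber of $\theta:T\to S^1$, so $\dim F=2n-2$.

\subsection{The boundary of the fiber}

\begin{Lemma}\label{conn}
The pair $(F,\partial F)$ is $(n-2)$-connected.
\end{Lemma}

\begin{proof}
Since $|H|=|h|$, the manifold $T$ is also the Milnor tube of the holomorphic function $h$. The Milnor fiber of $h$ is a Stein domain of complex dimension $n-1$, so it is built from its boundary with handles of index at least $n-1$. Hence $(T,\partial T)$ is $(n-2)$-connected. So is its pull-back by $\R\to S^1$ along $\theta$, which is $(F,\partial F)\times\R$.
\end{proof}

We will combine this with the standard device of pushing a support to infinity.

\begin{Lemma}\label{collar}
If a diffeomorphism of $F$ is supported in a collar of $\partial F$, its restriction to $\Int F$ is smoothly isotopic to the identity.
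\end{Lemma}

\begin{proof}
Write the interior of the collar as $\partial F\times\R$, with the support in $\partial F\times[0,\infty)$. Conjugate by the translation by $t/(1-t)$, $0\le t<1$. On any compact set the result is the identity for $t$ near $1$.
\end{proof}

\subsection{Comparison of the monodromies}

\begin{Lemma}\label{pseudo}
The fiber of $E$ can be identified with $F$ so that the monodromies $m_T,m_E$ are pseudo-isotopic relative to $\partial F$.
\end{Lemma}

\begin{proof}
Let $W=B_r\cap\{|h|\ge\delta\}$. Open its corner $\partial T$ by polar coordinates:
\[
\widehat W=\{(\z,t)\in W\times[0,1]\mid t(r-\|\z\|)=(1-t)(|h|-\delta)\}.
\]
This compact manifold has the faces $T\times\{0\}$, $E\times\{1\}$ and $\partial T\times[0,1]$. By (M1) and (M2), $\theta$ is a submersion on $\widehat W$ and on all faces and corners, so it is a fibration.

Choose $\theta_0\notin\arg\Lambda$. By Lemma \ref{generic} there is a Milnor vector field on $W\cap\{\theta=\theta_0\}$, and it increases $t$ away from the corner. Thus $t$ is a submersion on the fiber of $\widehat W$ over $\theta_0$, and this fiber is $F\times[0,1]$. The monodromy $m$ of $\widehat W$ can be chosen to restrict to $m_T$ and $m_E$ at the two ends and to $m_T\times\mathrm{id}$ on $\partial F\times[0,1]$. Then $m\circ(m_T^{-1}\times\mathrm{id})$ is a pseudo-isotopy from the identity to $m_Em_T^{-1}$.
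\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ne3$]
It suffices to show that $m_Em_T^{-1}$ is isotopic to the identity on $\Int F$. If $n=2$, this follows from Lemma \ref{pseudo}, because diffeomorphisms of a surface with boundary which are homotopic relative to the boundary are isotopic (\cite{Ep}).

Let $n\ge4$. We use two theorems.
\begin{enumerate}
\item If $\dim F\ge6$ and $(F,\partial F)$ is $2$-connected, then $F$ is built from $\partial F$ with handles of index at least $3$ (Theorem 3, \cite{Wall}).
\item If a compact submanifold $F_0\subset\Int F$ is built with handles of index at most $\dim F-3$, then an embedding of $F_0$ concordant to the inclusion is isotopic to it (Theorem 2.1 and Addendum 2.1.2, \cite{Hu}; see \cite{GKK} for this form).
\end{enumerate}
Let $F_0$ be the complement of an open collar in $F$. By Lemma \ref{conn} and (1), read upside down, (2) applies to $F_0$. By Lemma \ref{pseudo} and isotopy extension, $m_Em_T^{-1}$ is isotopic to a diffeomorphism fixing $F_0$ pointwise. Now apply Lemma \ref{collar}.
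\end{proof}

\section{Equivalence problem for three variables}

Let $n=3$, and let $f,g$ have no common factor. Now $\dim F=4$, and the two theorems just used do not apply. We will show that the monodromies differ by diffeomorphisms supported in regular neighborhoods of graphs.

Fix $c\in\Lambda$ and put $v=\log(u/c)$, so that $\theta=\arg c+\Im v$. Let $D=[-\varepsilon,\varepsilon]^2$ be a small square in the $v$-plane, and let $D^\pm=D\cap\{\pm\Im v\ge0\}$. The squares for different $c$ have disjoint images in $\C^*$. A subscript, as in $T_D$ or $(\partial T)_D$, denotes the part on which $v$ takes values in the indicated set.

\subsection{The tube near a special value}
The first step of the next proof is due to Parameswaran and Tib\u ar (\cite{PT}). The use of transversal slices in the other steps is in the spirit of \cite{FM}.

\begin{Lemma}\label{tube}
For small $\varepsilon$, the map $v$ is a submersion on $T_D$ and on $(\partial T)_D$. Thus $T_D\cong N\times D$. Here $N$ is a compact orientable irreducible $3$-manifold without closed components, bounded by tori.
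\end{Lemma}

\begin{proof}
\emph{Step 1.} We claim that $df\wedge dg\ne0$ on $(B_r\setminus V)_D$. Otherwise curve selection on the resolution gives a holomorphic arc $\z(t)\to0$ in $\{df\wedge dg=0\}\setminus V$ along which $f$ and $g$ have the same order. On it $df/f=\lambda(t)\,dg/g$, with $\lambda$ holomorphic and $\lambda(0)=1$. So $|\lambda(t)|=1$ for arbitrarily small $t\ne0$. At such points $d\log H=df/f+\overline{dg/g}$ has rank one, contrary to (M1).

\emph{Step 2.} The set $Z=\{f=g=0\}$ is a curve. Let $\ell$ be a generic linear form of norm $1$. Then $(f,g,\ell)$ is a finite map germ, of which we fix a proper representative. The polar locus $\{dh\wedge d\ell=0\}\setminus V$ is at most a curve (\cite{HL}). Let $\Delta=0$ define the critical values of $(f,g,\ell)$, and write
\[
\Delta(ub,b,t)=b^j\bigl(t^i\Delta_1(u,t)+O(b)\bigr),\qquad \Delta_1(u,0)\not\equiv0 .
\]
Choose $\varepsilon$ so that $\Delta_1(u,0)\ne0$ for $v\in D\setminus\{0\}$. Put $D'=D$ if $\Delta_1(c,0)\neq0$, and $D'=D\setminus\Int\frac12D$ otherwise.

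Let $0<t_1<t_2$ be small. For $v\in D'$ and small $b\ne0$, the curve $\{f=ub,\ g=b\}$ is unramified over $t_1\le|\ell|\le t_2$. So it is locally a union of graphs of holomorphic functions of $\ell$. As $b\to0$ these converge to sheets of $Z$, and by Cauchy's estimates so do their tangent lines. Small spheres are transverse to $Z$. Therefore
\begin{equation}\label{subm}
(v,h,\|\z\|)\ \text{is a submersion for } v\in D',\ \ r_1\le\|\z\|\le r_2,\ \ 0<|h|\le\delta,
\end{equation}
whenever $r_1<r_2$ are small and $\delta$ is small with respect to them.

\emph{Step 3.} We show that $D'=D$. Suppose that $\Delta_1(c,0)=0$. Consider the subsets of $\{v\in D\}$ given by
\begin{gather*}
\Sigma=\{h=\delta,\ \ell=r_1\},\qquad \Omega=\{|h|=\delta,\ r_1\le\|\z\|\le r_2\},\\
\Omega'=\{|h|=\delta,\ t_1\le|\ell|\le r_2\}.
\end{gather*}
They lie close to $Z$, so $\Sigma\subset\Omega\subset\Omega'$ if $\delta\ll t_1\ll r_1\ll r_2$. Let a subscript $0$ denote the part where $\Im v\le-\varepsilon/2$.

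By (M1) and \eqref{subm}, there is a vector field on $\Omega$ which preserves $\|\z\|$, decreases $\Im v$, and preserves $\Re v$ near $|\Re v|=\varepsilon$. So $\Omega_0$ is a deformation retract of $\Omega$. On the other hand, $(h,\ell)$ fibers the pair $(\Omega',\Omega'_0)$ over the product of a circle and an annulus, with fiber $(\Sigma,\Sigma_0)$. Pull back to the universal cover of this base. The inclusion of the fiber becomes a homology isomorphism of pairs, and it factors through a covering of $(\Omega,\Omega_0)$. Hence $H_*(\Sigma,\Sigma_0)=0$.

But $v:\Sigma\to D$ is a holomorphic branched covering, unramified over $D'$, and by Rouch\'e's theorem it has a ramification point. So $\chi(\Sigma)<\chi(\Sigma_0)$, a contradiction.

Steps 1--3 prove the first assertion. They also show that $h$ fibers $N$ over a circle. The fibers are complex curves with boundary and without closed components, which gives the remaining assertions.
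\end{proof}

\subsection{Critical points on the sphere}
On the sphere, $v$ may have critical points. They lie in $\mathcal C=\{\z\notin V\mid v\in D,\ \partial\rho\wedge dv=0\}$. By Lemma \ref{generic}, $v\to0$ as $\z\to0$ in $\mathcal C$. By curve selection, $v\ne0$ on $\mathcal C$ near the origin.

\begin{Lemma}\label{scales}
There are finitely many pairs $(e,a)\in\mathbb Q_{>0}\times\R_{>0}$ such that every sequence in $\mathcal C$ tending to $0$ has a subsequence with $\|\z\|/|v|^e\to a$ for one of these pairs.
\end{Lemma}

\begin{proof}
Refine $\pi$ so that $\pi^{-1}(V)\cup\{v=0\}$ has normal crossings. Let $q\in\pi^{-1}(0)$ be a limit point of $\mathcal C$, and write $v=x^k$ and $\rho=|x^p|^2\rho_1$ near $q$, with $\rho_1>0$ real analytic. Both $k$ and $p$ are non-zero. In the logarithmic frame, $dv/v$ and $\partial\log\rho$ have continuous coefficients, so they are proportional at $q$. Hence $p=ek$ for a rational $e>0$, and $q$ is a critical point of $\rho_1=\rho/|v|^{2e}$ on its stratum. Nearby limit points have the same $e$, and locally $\rho_1$ has finitely many critical values on the strata. The set of limit points is compact, so the lemma follows.
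\end{proof}

Fix such a pair, with $e=\alpha/\beta$ in lowest terms. We rescale by $v=s^\beta$ and $\z=s^\alpha w$. For small $s\ne0$ put
\[
Y_s=\{w\in\C^3\mid \|w\|<2a,\ h(s^\alpha w)\ne0,\ v(s^\alpha w)=s^\beta\}.
\]
This is a smooth complex surface. Let $X$ be a resolution of the closure of $\bigcup_sY_s\times\{s\}$ which is an isomorphism over this union and on which $\{h=0\}$ has simple normal crossings. Put $X_0=\{s=0\}\subset X$. The components of $\{h=0\}$ in $X_0$ are called \emph{vertical}, and the others \emph{horizontal}. A tuple of real functions is \emph{regular} at $q\in X_0$ if it is a submersion at $q$ on the stratum of $q$.

Suppose we are given a smooth tuple which is regular at $q$, and a product $\tilde s$ of $s$ with a positive smooth function. Then there are $C^\infty$ coordinates $(x,y)\in\C^j\times\R^{6-2j}$ at $q$ such that:
\begin{itemize}
\item the divisor is $\{x_1\cdots x_j=0\}$, and the given functions are among the $y_i$;
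\item $\tilde s$ is a monomial in $x$, and so is $h$ if $q$ lies on a horizontal component.
\end{itemize}
Indeed, one absorbs the unit of $\tilde s$ in a vertical variable, and then the unit of $h$ in a horizontal one. We call these \emph{monomial charts}. They show that regularity is an open condition.

Take the points of $X_0\cap\{\|w\|=a\}$ at which $\|w\|$ is not regular. Let $C\subset\C^3$ consist of their images under $w$, multiplied by all $\beta$-th roots of unity. This set is compact and subanalytic. A point of $\mathcal C$ gives a critical point of $\|w\|$ on $Y_s$. So, by the monomial charts, $w$ approaches $C$ along the subsequences in Lemma \ref{scales}. Pairs with $C=\emptyset$ are discarded.

\begin{Lemma}\label{peak}
There is a function $\chi$, continuous on $\{\|w\|\le a\}$ and holomorphic inside, with $\chi=1$ on $C$ and $|\chi|<1$ elsewhere. In particular, $C$ is polynomially convex.
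\end{Lemma}

\begin{proof}
At a non-regular point the form $\sum\bar w_i\,dw_i$ vanishes on the stratum. Partition the set of these points into analytic manifolds on which $w$ has constant rank. This shows that $C$ is a countable union of submanifolds of the sphere whose tangent spaces lie in its complex tangent spaces. By Rudin's theorem, compact subsets of such submanifolds are peak sets for the ball algebra (\cite{R1}). A compact countable union of peak sets for this algebra is a peak set (\S10.1, \cite{R2}).
\end{proof}

\subsection{Blocks}
Choose a subanalytic $C^1$ function $\gamma\ge0$ on $\{\|w\|\le2a\}$ with zero set $C$ (\cite{DM}), invariant under the $\beta$-th roots of unity. A \emph{block} is a set
\[
U=\{\gamma\le\eta,\ \bigl|\|w\|-a\bigr|\le\eta'\},\qquad 0<\eta'\ll\eta\ll1 .
\]
Blocks form a neighborhood basis of $C$. On $X_0\cap w^{-1}(U\setminus C)$ they satisfy:
\begin{enumerate}
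\item[(B1)] $\|w\|$ is regular, and $(\|w\|,\gamma)$ is regular where $\gamma=\eta$;
\item[(B2)] on each stratum, $d\gamma$ is neither zero nor a negative multiple of $d(\|w\|-a)^2$.
\end{enumerate}
For (B1), note that $\|w\|$ has finitely many critical values near $a$ on the strata, and that $\gamma$ has finitely many on their intersections with $\{\|w\|=a\}\setminus w^{-1}(C)$. For (B2), use curve selection: along an arc leaving $w^{-1}(C)$, the function $\gamma$ increases and $(\|w\|-a)^2$ does not decrease.

Using Lemma \ref{peak}, we choose in turn a block $U_1$, a Stein open set $O$, a block $U$ with parameters $\eta,\eta'$, a polynomial $P$ and a block $U_2$ such that
\begin{equation}\label{choice}
\begin{gathered}
U_2\subset\Int U,\qquad U\subset O\subset U_1,\\
|P|<\tfrac1{10}\ \text{ on }\{\|w\|\le a-\eta'\},\qquad |P-1|<\tfrac1{10}\ \text{ on }U_2 .
\end{gathered}
\end{equation}
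Here $P$ approximates a high power of $\chi$. Only these three blocks will be used, and we use (B1) and (B2) only through strict inequalities on compact sets. So we may now replace $\gamma$ by a $C^1$-close smooth invariant function.

Associate with the pair $(e,a)$ the set
\[
A=\{\z\in E_D\mid v\ne0,\ \z/v^e\in U\}.
\]
It does not depend on the branch of $v^e$. We choose the numbers $\eta'$ so that the intervals $[a-\eta',a+\eta']$ with the same $e$ are disjoint. Then for small $r$ the sets $A$ lie over disjoint annuli in $\frac12D$, and their interiors in $E$ contain all critical points of $v$ on $E_D$. Each $A$ meets $\{\Im v=0\}$ in two pieces, $\arg v=0$ and $\arg v=\pi$. For such a piece $Q$ put
\[
N_Q=Q\cap\{\|w\|=a-\eta'\}.
\]

Vector fields near $X_0\cap w^{-1}(U)$ will be glued from monomial charts. At points over $\partial U$ we include $\|w\|$ among the coordinates, and also $\gamma$ if $\gamma=\eta$. This is possible by (B1). Each chart is taken to stay away from the faces of $w^{-1}(U)$ and the components of the divisor which do not contain its center.

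\begin{Lemma}\label{straight}
There are maps $v^\pm:E_{D^\pm}\to D^\pm$ with the following properties.
\begin{enumerate}
\item $\Im v^\pm=\Im v$, and $v^\pm=v$ outside a compact subset of the interiors in $E$ of the sets $A$.
\item $v^\pm$ is a submersion on $E_{D^\pm}$ and on $(\partial E)_{D^\pm}$.
\item On each piece $Q$, both $v^+$ and $v^-$ are trivial fibrations over an interval, with end fiber $N_Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\tilde s=s\|w\|^{1/\alpha}$ and $\phi=\arg v$, so that $\|\z\|=|\tilde s|^\alpha$ and $\phi=\beta\arg\tilde s$. Let $X_i$ be a vertical component. In a monomial chart with $\tilde s=x^k$ and $X_i=\{x_i=0\}$, consider $(\beta k_i)^{-1}\partial/\partial\arg x_i$. Gluing these fields gives a smooth field $R_i$ near $X_i\cap w^{-1}(U)$ which vanishes on $X_i$ and has the following properties:
\begin{quote}
$(*)$ it increases $\phi$ with unit speed and preserves $\|\z\|$; it preserves $\|w\|$ near $\partial U$, $\gamma$ near $\gamma=\eta$, and $|h|$ near the horizontal components.
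\end{quote}
Take a partition of unity $\{\chi_i\}$ near $X_0\cap w^{-1}(U)$, with $\chi_i$ supported within distance $\sigma$ of $X_i$ and $\|d\chi_i\|=O(1/\sigma)$. Then $R=\sum\chi_iR_i$ satisfies $(*)$. Its size is $O(\sigma)$ and its first derivatives are $O(1)$. Hence $R^2\log|v|=-e^{-1}R^2\log\|w\|=O(\sigma)$. Fix $\sigma$ so that $|R^2\log|v||<1$.

Lift $A_{D^+}$ to $X$ by a branch of $s$. For small $r$ and $\delta$, the field $R$ is defined on it and is tangent to the faces of $A$, including $|h|=\delta$. So $A_{D^+}$ is a union of orbits parametrized by $\phi\in[0,\pi]$, and either piece $Q$ is the orbit space. Since $\Im v=|v|\sin\phi$, we have
\[
R^2\log\Im v=R^2\log|v|-\frac1{\sin^2\phi}<0\qquad(0<\phi<\pi).
\]
Thus $\Im v$ has exactly one critical point on each orbit, a non-degenerate maximum. Its value $M$ is a smooth function on $Q$.

A critical point of $M$ would give a critical point of $\theta$ on $S_r$, contrary to (M2). In the same way (M1) shows that $M$ has no critical point on $Q\cap\partial E$. Near the faces over $\partial U$ we have $M=|v|$. So $M$ is constant on the two faces $\|w\|=a\pm\eta'$, and by (B1) it is a submersion on the face $\gamma=\eta$ and on its intersection with $\partial E$. Hence $M$ is a trivial fibration of $Q$ over an interval.

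On $A_{D^+}$ define
\[
v^+=\pm\sqrt{M^2-(\Im v)^2}+i\,\Im v ,
\]
with the sign $+$ before the maximum of the orbit and $-$ after it. By the Morse lemma with parameters, $v^+$ is smooth and $R(\arg v^+)>0$. Since $|v^+|=M$, it is a submersion, also on $\partial E$. Near the faces over $\partial U$ it equals $v$. Extend it by $v$, which outside the sets $A$ is a submersion on $E_D$ and, by Lemma \ref{tube}, on $(\partial E)_D$. The map $v^-$ is constructed in the same way.
\end{proof}

By Lemma \ref{generic}, the fibers of $v$ on $T$ and $E$ over $\partial D$ are diffeomorphic. So $v^\pm$ are fibrations with fiber $N$, and each $N_Q$ embeds in $N$.

\begin{Lemma}\label{handle}
Each $N_Q$ is a disjoint union of handlebodies.
\end{Lemma}

\begin{proof}
Let $s$ be the constant value of $\tilde s$ on $Q$, and put $L=Y_s\cap U\cap\{\|w\|=a-\eta'\}$.

\emph{Step 1.} We show that $L\simeq N_Q$ and that the inclusions
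\begin{equation}\label{incl}
L\subset Y_s\cap U,\qquad Y_s\cap U_2\subset Y_s\cap U\subset Y_s\cap U_1
\end{equation}
are homotopy equivalences.

The monomial charts for the functions $s\|w\|^{\tau/\alpha}$ on $X$ depend smoothly on $\tau\in[0,1]$. Glue the fields $\partial/\partial\tau$ of these charts on $X\times[0,1]$. The flow preserves $s\|w\|^{\tau/\alpha}$, the divisor and the faces of $w^{-1}(U)$. It carries $(Y_s\cap U,L)$ to the pair defined like $(Q,N_Q)$, but with $h\ne0$ in place of $|h|\ge\delta$. The radial fields of the horizontal variables retract that pair onto $(Q,N_Q)$. Lemma \ref{straight}(3) now settles the first inclusion.

For two nested blocks, (B2) gives at each point of $X_0$ between them a vector tangent to the stratum which decreases $\gamma$. It can be chosen to decrease $(\|w\|-a)^2$ as well wherever $\|w\|\neq a$. Extend these vectors as constant fields in monomial charts for $s$, and glue. On $Y_s$ the resulting field decreases $\gamma$ at a definite rate and points strictly inward along the faces of both blocks. Its flow retracts the larger block onto the smaller.

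\emph{Step 2.} We show that every covering space of $N_Q$ has $H_2=0$. By Step 1 we may take a covering of $Y_s\cap U_1$, and we denote preimages in it by a tilde. The surface $Y'=Y_s\cap O$ is Stein, and hence so is its covering $\widetilde Y'$. The set $\{\zeta\in\C\mid|\zeta(\zeta-1)|<1/5\}$ has two components, around $0$ and $1$. Let $Y^0,Y^1\subset Y'$ be their preimages under $P$. By \eqref{choice},
\[
L\subset Y^0,\qquad Y_s\cap U_2\subset Y^1 .
\]
The set $\widetilde Y^0\sqcup\widetilde Y^1$ is Runge in $\widetilde Y'$, and a Runge pair of Stein surfaces has $H_3=0$ (\cite{AN}). Therefore
\[
H_2(\widetilde Y^0)\oplus H_2(\widetilde Y^1)\longrightarrow H_2(\widetilde Y')
\]
is injective. By \eqref{incl}, a class in $H_2(\widetilde{Y_s\cap U})$ has a representative in $\widetilde Y^0$ and another in $\widetilde Y^1$. So it vanishes in $\widetilde Y'$, and hence in $\widetilde{Y_s\cap U_1}$. By \eqref{incl} again, it is zero.

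\emph{Step 3.} Recall that $N_Q\subset N$, where $N$ is irreducible and has no closed component. Since $H_2(N_Q)=0$, an embedded sphere in $N_Q$ bounds a compact submanifold of $N_Q$. This must be the ball which it bounds in $N$. So $N_Q$ is irreducible. Cut $N_Q$ along discs until its boundary is incompressible. A remaining boundary component of positive genus would be $\pi_1$-injective in $N_Q$ by the loop theorem. It would then be non-zero in $H_2$ of the corresponding covering, contrary to Step 2. So all the pieces are balls.
\end{proof}

\subsection{Equivalence of the two fibrations}
We use the following results of $3$-manifold topology.
\begin{enumerate}
\item[(a)] For a compact orientable irreducible $3$-manifold without closed components, a diffeomorphism homotopic to the identity relative to the boundary is isotopic to it relative to the boundary (\cite{Wa}). The group of diffeomorphisms fixing the boundary has contractible components (\cite{H1,H2,Iv}).
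\item[(b)] Let $\Sigma$ be a compact subsurface of a union of tori, and let $I$ be an interval. The functions on $\Sigma\times I$ without critical points which equal the projection near the boundary form a contractible space. Indeed, this space is equivalent to the pseudo-isotopy space of $\Sigma$ (\cite{Ce}), which is contractible (\cite{H1,H2}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
Put $I=[-\varepsilon,\varepsilon]$.

\emph{Step 1.} We arrange that $v^\pm=v$ near $\partial E$. By Lemma \ref{tube}, $v$ identifies $(\partial E)_D$ with $\partial N\times D$. Then $\Re v^+$ is a path, with parameter $\Im v\in[0,\varepsilon]$, of functions without critical points on $\partial N\times I$. It ends at the projection. At $\Im v=0$ it differs from the projection only inside the sets $Q\cap\partial E$, which are products with respect to $v$ by Lemma \ref{tube} and (B1).

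Apply (b) first to these products and then to $\partial N\times I$. We get a homotopy from our path to the constant path, fixed near $\partial D$, which at $\Im v=0$ is supported inside the sets $Q\cap\partial E$. A deformation $\lambda_t$ of functions without critical points is induced by the flow of $-\dot\lambda_t\nabla\lambda_t/\|\nabla\lambda_t\|^2$. Extend this flow to $E_{D^+}$, preserving $\Im v$ and supported inside the pieces $Q$ at $\Im v=0$. After composing with it, we have $v^+=v$ on $\partial E$. Linear interpolation in a thin collar then gives $v^+=v$ near $\partial E$.

Treat $v^-$ in the same way. On $\{\Im v=0\}$ the maps $v^+$ and $v^-$ now agree outside a compact subset of the interiors of the pieces $Q$.

\emph{Step 2.} The flow in Lemma \ref{generic} gives a $\theta$-preserving diffeomorphism $\iota$ from $T$ to $E$ outside the squares $\frac12D$. It is the identity on $\partial T$, and it preserves $v$ near $\partial D$. Trivialize the fibrations $v^\pm$ to extend it, from a neighborhood of $\partial D$, to diffeomorphisms
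\[
\iota^\pm:T_{D^\pm}\to E_{D^\pm},\qquad v^\pm\circ\iota^\pm=v .
\]
By Step 1 they can be chosen to agree near $\partial T$ on $\{\Im v=0\}$. Then $\Phi_c=(\iota^+)^{-1}\iota^-$ is a diffeomorphism of $T_D\cap\{\Im v=0\}=N\times I$, equal to the identity near the boundary. Extend it by the identity to the fiber $F=T\cap\{\theta=\arg c\}$.

The bundle $E$ is thus obtained from $T$ by cutting along finitely many fibers and regluing by the maps $\Phi_c$. It remains to show that each $\Phi_c$ is isotopic to the identity on $\Int F$.

\emph{Step 3.} Let $t:N\times I\to I$ be the projection. We have $t\circ\Phi_c=t$ outside the interiors of the disjoint sets $Q'=(\iota^-)^{-1}(Q)$, and near their boundaries. Each $Q'$ is a product of $N_Q$ with an interval, with projection $t$.

On $Q'$ integrate a field which increases $t\circ\Phi_c$ with unit speed and equals $\partial/\partial t$ near $\partial Q'$. This gives a pseudo-isotopy $G_Q$ of $N_Q$ relative to its boundary with $t\circ\Phi_c\circ G_Q=t$. By (a), its end map is isotopic to the identity relative to the boundary. After composing with a level-preserving map, we may therefore assume that $G_Q$ is supported in $\Int Q'$.

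Now $\Phi_c\circ\prod_QG_Q$ preserves $t$. It is a loop of diffeomorphisms of $N$ fixing $\partial N$, and by (a) it is isotopic to the identity relative to $\partial(N\times I)$.

Finally, by Lemma \ref{handle}, $Q'$ is a regular neighborhood of a graph in $F$. By Lemma \ref{conn} this graph is homotopic into a collar of $\partial F$. Since $\dim F=4$, it is isotopic into the collar by general position, and hence so is $Q'$. Conjugating by an ambient isotopy and applying Lemma \ref{collar}, we see that $G_Q$ is isotopic to the identity on $\Int F$. The same then holds for $\Phi_c$.
\end{proof}

\section{A pair without a Milnor vector field}

\subsection{A Hermitian polynomial}

\begin{Lemma}\label{poly}
There are integers $b>d\ge2$ and a positive definite Hermitian form $\mathsf H$ on $\C^{d+1}$ with the following property. Put
\[
P(\sigma)=\mathsf H(1,\sigma,\dots,\sigma^d),\qquad \mu(\sigma)=b-\sigma\,\partial_\sigma\log P .
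\]
Then $\mu$ has no zero on $\mathbb P^1$, and there is an arc $J\subset\C^*$ on which $\Re\mu<0$ and at whose ends $\Im\mu$ has opposite signs.
\end{Lemma}

\begin{proof}
Let $\chi$ be the composite of $-\log|\sigma|$ with a compactly supported diffeomorphism of $\C^*$, chosen so that $\chi=\log|\sigma|+(\arg\sigma)^2$ near $\sigma=1$. Then $-\sigma\partial_\sigma\chi$ has no zero, and it behaves as required on a short arc $J$ of the unit circle through $1$.

Choose a smooth function $\Theta$ on $\R$ with $\Theta'>0$ and $\Theta''>0$, of the form $A_\pm t+B_\pm+C_\pm e^{\mp2t}$ near $\pm\infty$. Take $\Theta''/\Theta'$ so large on a compact interval that $\Theta\circ\chi$ is strictly subharmonic. We may normalize so that $A_+=2\kappa$ and $A_-=2\kappa-2$ for a rational $\kappa>1$. Then $\psi=\Theta\circ\chi+2\kappa\log|\sigma|$ is the potential of a smooth metric of positive curvature on $\mathcal O_{\mathbb P^1}(1)$.

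By the Bergman kernel asymptotics (\cite{Ti,Ze}), there are positive definite forms $\mathsf H$ such that $d^{-1}\log P-\psi\to0$ in $C^1(\mathbb P^1)$ as $d\to\infty$. Take $d$ with $b=\kappa d\in\mathbb Z$. Then $\mu/d$ converges uniformly to $-\Theta'(\chi)\,\sigma\partial_\sigma\chi$, whose values at $0$ and $\infty$ are $\kappa$ and $\kappa-1$. So a large $d$ has the required properties.
\end{proof}

\subsection{Construction of the pair}
Use coordinates $(x,z_1,\dots,z_d,y)$ on $\C^{d+2}$ and the squared norm $\rho=\mathsf H(x,z_1,\dots,z_d)+|y|^2$. A linear change of coordinates makes it the standard one. For a large integer $m$ put
\begin{gather*}
q_1=y^b-x^{b+1},\qquad q_j=x^{j-1}z_j-z_1^j\quad(2\le j\le d),\\
f=x^m+x^{m-2}yz_1+\sum_{j=1}^dq_j^2,\qquad g=x^m .
\end{gather*}
The variable $x$ does not divide $f$. We have
\[
u=1+\tau+x^{-m}\sum q_j^2,\qquad \tau:=yz_1/x^2 .
\]

\begin{proof}[Proof of Theorem \ref{nofield}]
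By Lemma \ref{generic}, it suffices to check (M1) and (M2) where $u$ lies in a fixed compact subset of $\C^*$. Below, $k$ denotes exponents independent of $m$.

\emph{Step 1: estimates.} Let $\mathcal U$ be the region where $x\neq0$ is small, $|\tau|$ is bounded by a large constant, and $|q_j|\le|x|^{2m/3}$ for all $j$. It has coordinates $(s,\tau,q)$, where $x=s^b$ and $y/s^{b+1}$ is close to $1$. At $q=0$ we have $y=s^{b+1}$ and $z_j=\tau^js^{b-j}$, so
\[
\rho=|s|^{2b}\bigl(P(\tau/s)+|s|^2\bigr).
\]
On all of $\mathcal U$ these formulas, and their derivatives in $s$ and $\tau$, hold up to $O(|x|^{2m/3-k})$. Also $\partial_{q_j}\log\rho=O(|x|^{-k})$, $\partial_\tau u=1$ and $s\partial_su=O(|x|^{m/3})$. Put $\zeta=s\partial_s-(s\partial_su)\partial_\tau$. For large $m$ we obtain, uniformly as $s\to0$,
\begin{equation}\label{est}
\zeta u=0,\qquad \zeta\log\rho=\mu(\tau/s)+o(1),\qquad \|\partial_\tau\z\|=O(|s|).
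\end{equation}

Let $\partial'u$ be the gradient of $u$ in $(z_1,\dots,z_d,y)$. We claim that a small point with $u$ bounded and $\|\partial'u\|\le1/|x|$ lies in $\mathcal U$. The derivative in $z_j$ gives $|q_j|\le|x|^{m-j}$ for $j\ge2$. Boundedness of $u$ then gives $q_1^2=O(|x|^{m-2})$, so $|y|\ge|x|^2$. The derivative in $y$ now gives $q_1=O(|x|^{m-2b})$. Hence $\tau=u-1+o(1)$, and the claim follows. Together with \eqref{est} and $\partial_\tau u=1$, it shows that
\begin{equation}\label{grad}
\|\partial'u\|\ge\mathrm{const}\cdot|x|^{-1/b}
\end{equation}
at all points under consideration.

\emph{Step 2: condition \textup{(M1)}.} By \eqref{grad}, $du\wedge dx\ne0$, so $H$ has no critical point there. At a point where the fiber of $H$ is not transverse to the sphere, we have
\[
\partial\rho=\beta\,du+\lambda\,dx/x,\qquad \beta\in\C,\ \lambda\in\R,
\]
and \eqref{grad} gives $\beta=O(|x|^{1/b})$. If (M1) fails, the image of these points under $(\rho,|x|)$ contains a rectangle $[\rho_1,\rho_2]\times(0,t_0)$ with $\rho_1<\rho_2$. Take a subanalytic section over it. On the piecewise smooth arc $|x|=t$ of this section, $d\rho=2\Re(\beta\,du)$. The variation of $u$ on these arcs is bounded independently of $t$, since they form a subanalytic family on which $u$ is bounded. So $\rho_2-\rho_1=O(t^{1/b})$, which is absurd.

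\emph{Step 3: condition \textup{(M2)}.} If it fails, there is a real analytic arc $\z(t)\to0$ on which $u$ is bounded and $\partial\rho=\beta\,du$. Evaluating on the velocity gives $|\beta|\ge\mathrm{const}\cdot\rho/t$. Hence $\|\z\|\,\|du\|\to0$, and the arc lies in $\mathcal U$. Evaluating on $\zeta$ now gives $\zeta\rho=0$. This contradicts \eqref{est}, since $\mu$ has no zero on $\mathbb P^1$.

\emph{Step 4: there is no Milnor vector field.} On $\mathcal U$ put $\beta=\partial_\tau\log\rho$ and $\lambda=(\zeta\log\rho)/(2mb)$. Consider the equations
\begin{equation}\label{system}
\Im\lambda=0,\qquad \Re(\beta u-\lambda)=0,\qquad q_j=\frac{x^m\,\partial_{q_j}\log\rho}{2\beta}\quad(1\le j\le d).
\end{equation}
Fix a small value of $|s|$. Take as unknowns $\sigma=\tau/s\in J$, $\arg\tau\in[0,\pi]$, and the real and imaginary parts of the $q_j$, each bounded by $\frac12|x|^{2m/3}$. On this cube
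\[
2mb\,\lambda=\mu(\sigma)+o(1),\qquad \beta u=\frac{b-\mu(\sigma)+o(1)}{\tau}.
\]
So $\Im\lambda$ has opposite signs at the ends of $J$, and $\Re(\beta u-\lambda)$ has opposite signs at $\arg\tau=0$ and $\arg\tau=\pi$. The right sides of the equations for $q_j$ are $O(|x|^{m-k})$. By the Poincar\'e--Miranda theorem, \eqref{system} has a solution, and there $\lambda<0$.

At this solution, evaluation on $\zeta$, $\partial_\tau$ and $\partial_{q_j}$ gives
\[
\partial\log\rho=\beta\,du+2mb\,\lambda\,\frac{ds}s=\lambda\,\frac{dh}h+(\beta u-\lambda)\frac{du}u .
\]
Taking real parts, $d\log\rho=2\lambda\,d\log|H|+\nu\,d\theta$ for some $\nu\in\R$. Since $\lambda<0$, no vector annihilating $d\theta$ increases both $\rho$ and $|H|$. Such points exist arbitrarily near the origin.
\end{proof}

\end{document}
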